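\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathscr K}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\nv}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[L\'evy driven Langevin dynamics with singular potentials]
{A short proof of exponential ergodicity for L\'evy driven Langevin
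dynamics with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bao, Fang and Wang proved that $N$ Langevin particles with Lennard-Jones or
Coulomb interaction, driven by independent stable processes, are
exponentially ergodic in a weighted total variation norm. We give a short
and elementary proof. The Doeblin condition is obtained by conditioning on
two jumps of each particle: the final state is a Lipschitz function of the
jump sizes, and its range contains a fixed ball by Brouwer's theorem. This
replaces the non-local H\"ormander theorem, the Dirichlet heat kernel and
the time-change argument of the original proof. One Lyapunov function
serves for both interactions, and its jump term is bounded in one line.
The proof also applies to many non-stable noises.

\medskip
\noindent\textbf{Keywords:} Langevin dynamics; L\'evy noise; singular
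potential; exponential ergodicity; Doeblin condition

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 37A25, 60J76
\end{abstract}

\section{Introduction and Main Result}

Langevin dynamics describes particles that feel a conservative force, a
friction and a random force. For $N$ particles in $\R^d$, put $n=Nd$. The
positions $X_t=(X^{(1)}_t,\dots,X^{(N)}_t)\in\R^n$ and the velocities
$V_t=(V^{(1)}_t,\dots,V^{(N)}_t)\in\R^n$ solve
\begin{equation}\label{sde}
\begin{cases}
\dd X_t=V_t\,\dd t,\\
\dd V_t=-\big(\gamma V_t+\nabla U(X_t)\big)\,\dd t+\dd Z_t .
\end{cases}
\end{equation}
Here $\gamma>0$ is the friction coefficient, $U$ is the potential energy,
and $Z=(Z^{(1)},\dots,Z^{(N)})$ is the noise. The total energy is
$H(x,v)=\frac12|v|^2+U(x)$.

For Brownian noise and regular $U$, exponential ergodicity is classical
\cite{MSH,Talay,Wu}; the Lyapunov function is built from $H$ plus a small
multiple of $\ip xv$. This choice fails when $U$ blows up at collisions.
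Herzog and Mattingly \cite{HM} found a substitute that covers the
Lennard-Jones potential, and Lu and Mattingly \cite{LM} found one that
covers the Coulomb potential in all dimensions $d\ge2$. Building on these
works, Duong and Nguyen \cite{DN} treated both potentials together for a
Gaussian model with memory.

For pure jump noise and non-singular forces, see \cite{BW} for convergence
in a Wasserstein-type distance and \cite{BGNW} for drifts of low
regularity. Singular potentials with stable noise were treated by Bao,
Fang and Wang \cite{BFW}. They construct two Lyapunov functions. They then
derive the Doeblin condition from the strong Feller property and
irreducibility, by means of a H\"ormander theorem for non-local operators,
the continuity of Dirichlet heat kernels, and a control argument for
time-changed Brownian motion. The purpose of this note is to prove their
theorem without those tools.

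The potential in the main result is
\begin{equation}\label{pair}
U(x)=\sum_{i=1}^N U_c(x^{(i)})+\sum_{1\le i<j\le N}u\big(|x^{(i)}-x^{(j)}|\big),
\end{equation}
defined on $\D=\{x\in\R^n: x^{(i)}\ne x^{(j)}\text{ for }i\neq j\}$. For
$d\ge 2$ this set is connected, since the subspaces removed have
codimension $d$. For $d=1$ we let $\D$ be any one of its $N!$ convex
components. The state space is $\K=\D\times\R^n$, and $P_t$ is the
transition kernel of \eqref{sde}. For a signed measure $\sigma$ and a
weight $\V\ge1$, write $\|\sigma\|_{\V}=\sup_{|f|\le\V}|\sigma(f)|$.

\begin{theorem}[{\cite[Theorem 1.1]{BFW}}]\label{main}
Let $Z^{(1)},\dots,Z^{(N)}$ be independent rotationally invariant stable
processes in $\R^d$ with indices $\alpha_1,\dots,\alpha_N\in(0,2)$. Let
$U$ be given by \eqref{pair}, where $U_c(y)=c_0(1+|y|^2)^{\alpha/2}$ with
$c_0>0$ and $\alpha\ge2$, and where $u$ is one of the following.
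\begin{itemize}
\item[{\rm(i)}] {\bf Lennard-Jones:} $u(r)=c_1r^{-12}-c_2r^{-6}$ with
$c_1,c_2>0$.
\item[{\rm(ii)}] {\bf Coulomb:} $u(r)=r^{2-d}$ if $d\ge3$, and
$u(r)=-\log r$ if $d=2$.
\end{itemize}
Then \eqref{sde} has a unique global solution in $\K$ from every starting
point, and a unique invariant probability measure $\mu$. For every
$\theta\in(0,\min_i\alpha_i)$ there are $C,\lambda>0$ such that
\begin{equation}\label{conv}
\|P_t((x,v),\cdot)-\mu\|_{\V_\theta}\le C\,\V_\theta(x,v)\,\e^{-\lambda t},
\qquad (x,v)\in\K,\ t\ge0,
\end{equation}
where $\V_\theta(x,v)=\big(1+|v|^2+U(x)-\inf U\big)^{\theta/2}$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The weight and the ranges of all parameters are those of
\cite{BFW}. Our convention for $d=1$ matches the connectedness assumption
made there. It is necessary, because each ordering of the particles
carries its own invariant measure. A more general statement is given in
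Theorem \ref{general}.

\item[(ii)] The main simplification is the direct proof of the Doeblin
condition. Over a short time, two jumps of each particle steer the system
to any nearby position and any bounded velocity. Since a Lipschitz map
increases volume by at most a constant factor, the transition kernel is
bounded below by a multiple of Lebesgue measure. We neither prove nor need
the strong Feller property or the existence of a transition density.

\item[(iii)] The ingredients of that argument have precedents. Jump sizes
or jump times are used to obtain total variation bounds in
\cite{Kulik,NR,Wang}, and velocity randomizations are used in this way in
\cite{BS}. In \cite{BGNW}, topological irreducibility of kinetic processes
is proved by splitting the noise and estimating short trajectories. A
Lipschitz bound is combined with topological surjectivity in
\cite[Section 4]{DMS} to minorize the Hamiltonian Monte Carlo kernel.

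\item[(iv)] Beyond textbook facts, the only result we quote is Harris'
theorem, which \cite{BFW} also uses. No lemma of \cite{BFW}, \cite{HM} or
\cite{LM} is assumed.
\end{itemize}
\end{remark}

Section \ref{sec2} establishes the Lyapunov condition, and Section
\ref{sec3} the Doeblin condition. Section \ref{sec4} combines them and
records the general result.

\section{Lyapunov Function and Lyapunov Condition}\label{sec2}

We work under the following two assumptions, with $\K=\D\times\R^n$.
\begin{itemize}\it
\item[$({\bf A}_U)$] The set $\D\subset\R^n$ is open and connected,
$U\in C^2(\D)$, and $\{x\in\D:U(x)\le k\}$ is compact for every $k$. After
a constant has been added to $U$ so that $U\ge2$, there are
$F\in C^1(\D;\R^n)$ and $L>0$ such that, on $\D$ and for all $v\in\R^n$,
\begin{equation}\label{field}
\ip F{\nabla U}\ge U-L,\qquad |F|^2\le LU,\qquad
\ip{(\nabla F)v}{v}\le L|v|^2 .
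\end{equation}
\item[$({\bf A}_\nu)$] The $Z^{(i)}$ are independent symmetric pure jump
L\'evy processes. Their L\'evy measures satisfy
$$\int_{\R^d}\big(|z|^2\wedge|z|^\theta\big)\,\nu^{(i)}(\dd z)<\infty,
\qquad \nu^{(i)}(\dd z)\ge g(z)\,\dd z$$
for some $\theta\in(0,2]$ and some continuous integrable
$g:\R^d\to(0,\infty)$.
\end{itemize}

Let $\nu$ be the L\'evy measure of $Z$ on $\R^n$, that is, the sum of the
$\nu^{(i)}$, each placed on its own coordinate block. Since $\nu$ is
symmetric, the generator of \eqref{sde} is $\mathscr L=\mathscr A+\mathscr J$,
where
\begin{align*}
\mathscr Af&=\ip v{\nabla_xf}-\ip{\gamma v+\nabla U(x)}{\nabla_vf},\\
\mathscr Jf&=\int_{\R^n}\Big(\frac{f(x,v+z)+f(x,v-z)}2-f(x,v)\Big)\,\nu(\dd z).
\end{align*}
For a small $\varepsilon>0$, set
$$W(x,v)=H(x,v)+\varepsilon\ip{F(x)}v,\qquad \V=W^{\theta/2}.$$

\begin{proposition}\label{lyap}
Assume $({\bf A}_U)$ and $({\bf A}_\nu)$, and let $\varepsilon$ be small
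enough. Then $1\le H/2\le W\le 3H/2$, the solution of \eqref{sde} is
unique and stays in $\K$ for all time, and there are $\lambda_0,b>0$ such
that
\begin{equation}\label{drift}
P_t\V\le \e^{-\lambda_0t}\,\V+\frac b{\lambda_0}\big(1-\e^{-\lambda_0t}\big),
\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{field}, $|\ip Fv|\le\sqrt{LU}\,|v|\le\sqrt L\,H$. This gives the
bounds on $W$ when $\varepsilon\sqrt L\le1/2$. We also have
$\gamma|\ip Fv|\le\frac12U+\frac12\gamma^2L|v|^2$. Hence
\begin{align*}
\mathscr AW&=-\gamma|v|^2+\varepsilon\big(\ip{(\nabla F)v}v-\gamma\ip Fv
-\ip F{\nabla U}\big)\\
&\le-\big(\gamma-\varepsilon L(1+\gamma^2/2)\big)|v|^2
-\frac\varepsilon2U+\varepsilon L
\le-\frac\varepsilon2H+\varepsilon L
\le-\frac\varepsilon3W+\varepsilon L
\end{align*}
for small $\varepsilon$. As $W\ge1$ and $\theta\le2$, it follows that
$\mathscr A\V\le-\lambda_0\V+\varepsilon L$ with
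$\lambda_0=\varepsilon\theta/6$.

For the jump part, note that $W(x,v+z)+W(x,v-z)=2W(x,v)+|z|^2$. By
concavity of $s\mapsto s^{\theta/2}$,
$$\frac{\V(x,v+z)+\V(x,v-z)}2\le\big(W(x,v)+|z|^2\big)^{\theta/2}
\le\V(x,v)+|z|^2\wedge|z|^\theta ,$$
where the last step uses $(s+h)^{\theta/2}\le s^{\theta/2}+h\wedge
h^{\theta/2}$ for $s\ge1$ and $h\ge0$. Therefore
$\mathscr L\V\le-\lambda_0\V+b$ with
$b=\varepsilon L+\int(|z|^2\wedge|z|^\theta)\,\nu(\dd z)$.

The rest is the usual localization. For each path of $Z$, the pair
$(X,V-Z)$ solves an ordinary differential equation with locally Lipschitz
coefficients. The sublevel sets of $H$ are compact in $\K$, so there is a
unique solution up to $\lim_k\tau_k$, where
$\tau_k=\inf\{t:H(X_t,V_t)\ge k\}$. It\^o's formula applies to $\V$, which
is $C^1$ in $x$ and smooth in $v$. On $\{H\le k\}$ we have
$|\V(x,v+z)-\V(x,v)|\le C_k|z|$ for $|z|\le1$, and the bound
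$C_k|z|^\theta$ for $|z|>1$. Thus the compensated jump integrals stopped
at $\tau_k$ are martingales, and
$$\Ee\big[\e^{\lambda_0(t\wedge\tau_k)}\V(X_{t\wedge\tau_k},V_{t\wedge\tau_k})\big]
\le\V(x,v)+\frac b{\lambda_0}\big(\e^{\lambda_0t}-1\big).$$
The left side is at least $(k/2)^{\theta/2}\,\Pp(\tau_k\le t)$, so
$\tau_k\to\infty$ almost surely. Fatou's lemma now gives \eqref{drift}.
\end{proof}

Next we check $({\bf A}_U)$ for pair interactions. The vector field below
is the one behind the Lyapunov function of Lu and Mattingly \cite{LM},
which \cite{BFW} adapts for the Coulomb case. Inequality \eqref{mij} is a
termwise version of \cite[Lemma 4.3]{LM}.

\begin{proposition}\label{pairs}
Let $U$ be given by \eqref{pair}, with $U_c\in C^2(\R^d)$ and
$u\in C^2(0,\infty)$. Suppose that, for some $c,C_0,r_0>0$ and all
$y\in\R^d$,
\begin{gather}
U_c(y)\ge c(1+|y|^2),\qquad \ip y{\nabla U_c(y)}\ge c\,U_c(y)-C_0,\qquad
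|\nabla U_c(y)|\le C_0U_c(y),\label{conf}\\
u(0+)=\infty,\qquad u'\le-c\,u\ \text{ on }(0,r_0],\qquad
\sup_{r\ge r_0}|u'(r)|<\infty.\label{inter}
\end{gather}
Then $({\bf A}_U)$ holds.
\end{proposition}

\begin{proof}
Write $r_{ij}=|x^{(i)}-x^{(j)}|\le2|x|$ and
$S=\sum_iU_c(x^{(i)})\ge c|x|^2$. The constant $C$ may change from line to
line. By \eqref{inter}, $u(r)\ge-C(1+r)$ for all $r>0$. So on a sublevel
set of $U$, both $|x|$ and each $u(r_{ij})$ are bounded above, and the set
is compact. Moreover, $|x|^2\le C(1+U-\inf U)$.

Fix $0<a\le r_0\wedge\frac14$ so small that $aNC_0\le c/2$ and $u\ge0$ on
$(0,a]$. Put
$$G(x)=\sum_{i<j}r_{ij},\qquad F_0(x)=x-a\nabla G(x).$$
With $\nv(y)=y/|y|$, the $i$-th block of $\nabla G$ is
$G_i=\sum_{k\ne i}\nv(x^{(i)}-x^{(k)})$, and $|G_i|\le N$. Hence
$|F_0|^2\le C(1+U-\inf U)$. Since $G$ is convex,
$\ip{(\nabla F_0)v}v\le|v|^2$.

It remains to bound $\ip{F_0}{\nabla U}$ from below. For non-zero $y,y'$,
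$$\ip{y-y'}{\nv(y)-\nv(y')}=(|y|+|y'|)\big(1-\ip{\nv(y)}{\nv(y')}\big)\ge0.$$
Taking $y=x^{(i)}-x^{(k)}$ and $y'=x^{(j)}-x^{(k)}$, we see that
$m_{ij}:=\ip{\nv(x^{(i)}-x^{(j)})}{G_i-G_j}\le 2N$ satisfies
\begin{equation}\label{mij}
m_{ij}=2+\sum_{k\ne i,j}\big\langle\nv(x^{(i)}-x^{(j)}),\,
\nv(x^{(i)}-x^{(k)})-\nv(x^{(j)}-x^{(k)})\big\rangle\ge2 .
\end{equation}
Now
$$\ip{F_0}{\nabla U}=\sum_i\ip{x^{(i)}-aG_i}{\nabla U_c(x^{(i)})}
+\sum_{i<j}u'(r_{ij})\,(r_{ij}-am_{ij}).$$
By \eqref{conf}, the first sum is at least $\frac c2S-NC_0$. If
$r_{ij}\le a$, then $r_{ij}-am_{ij}\le-a$ and
$u'(r_{ij})\le-c\,u(r_{ij})\le0$, so the corresponding term of the second
sum is at least $ac\,u(r_{ij})$. If $r_{ij}>a$, then this term and
$u(r_{ij})$ are both at most $C(1+|x|)$ in absolute value. Therefore
$$\ip{F_0}{\nabla U}\ge ac\,U+\frac c4S-C(1+|x|)\ge ac\,U-C,$$
and $F=F_0/(ac)$ satisfies \eqref{field}.
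\end{proof}

\begin{example}\label{ex}
The potentials of Theorem \ref{main} satisfy $({\bf A}_U)$. Indeed,
$\nabla U_c(y)=\alpha U_c(y)\,y/(1+|y|^2)$ and $\alpha\ge2$, which gives
\eqref{conf}. For each of the three functions $u$, we have $u(r)\to\infty$
and $u'(r)/u(r)\to-\infty$ as $r\to0$, and $u'(r)\to0$ as $r\to\infty$.
This gives \eqref{inter}.
\end{example}

\section{The Doeblin Condition}\label{sec3}

Throughout this section, $({\bf A}_U)$ and $({\bf A}_\nu)$ are in force,
and $B(x,r)$ is the closed ball in $\R^n$. We use two textbook facts. A
continuous map of a non-empty compact convex subset of $\R^m$ into itself
has a fixed point (Brouwer). If $\Phi$ is an $\ell$-Lipschitz map from a
Borel set $Q\subset\R^m$ to $\R^m$, then
$\Leb(\Phi(Q))\le\ell^m\Leb(Q)$; see \cite[Chapter 2]{EG}.

\begin{lemma}\label{local}
Let $O$ have compact closure in $\D$, and let $R>0$. There are
$T,r,\eta>0$ such that
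$$P_T((x,v),A)\ge\eta\Leb(A)$$
for all $(x,v)\in O\times B(0,R)$ and all Borel sets
$A\subset B(x,r)\times B(0,R)$.
\end{lemma}

\begin{proof}
Since $\nu^{(i)}(\dd z)\ge g(z)\,\dd z$, we may realize the noise as
$Z=Y+J$. Here $Y$ is a L\'evy process, the blocks $J^{(1)},\dots,J^{(N)}$
of $J$ are compound Poisson processes with L\'evy measure $g(z)\,\dd z$,
and these $N+1$ processes are independent. Choose $\rho>0$ such that the
closed $\rho$-neighbourhood $O_\rho$ of $\overline O$ lies in $\D$, and put
$$M=R+1+\gamma\rho+\sup_{O_\rho}|\nabla U|.$$
As $Y$ is right-continuous with $Y_0=0$, we can choose $T\in(0,1]$ with
$9MT<\rho$ and $\Pp(\sup_{t\le T}|Y_t|\le1)>0$. Set $r=MT$.

Let $\Gamma$ be the event that $\sup_{t\le T}|Y_t|\le1$ and that each
$J^{(i)}$ jumps exactly twice in $[0,T]$, at times $s_i\le T/3$ and
$t_i\ge2T/3$. Then $\Pp(\Gamma)>0$, and on $\Gamma$,
$$J^{(i)}_t=\xi_i\I_{\{t\ge s_i\}}+\xi_i'\I_{\{t\ge t_i\}},\qquad t\le T.$$
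The vector $\xi=(\xi_i,\xi_i')_{i\le N}\in\R^{2n}$ of the first two jump
sizes is independent of $Y$ and of all the jump times, and it has a
continuous positive density $\varphi$. We freeze $Y$ and the jump times,
subject to $\Gamma$, and study the solution as a function of $\xi$.

\smallskip
\emph{Step 1: the effect of the jumps alone.} Define the linear map
$\Lambda\xi=(p,q)=\big(\int_0^TJ_t\,\dd t,\,J_T\big)$. In blocks,
$$q_i=\xi_i+\xi_i',\qquad p_i=(t_i-s_i)\,\xi_i+(T-t_i)\,q_i .$$
Since $t_i-s_i\ge T/3\ge T-t_i$, the map $\Lambda$ is invertible and
$|\xi_i|\le3|p_i|/T+|q_i|$. The process $J^{(i)}$ takes only the values
$0$, $\xi_i$ and $q_i$ on $[0,T]$. So on the compact convex set
$$Q=\Lambda^{-1}\big(B(0,2MT)\times B(0,2M)\big)$$
we have $\sup_{t\le T}|J_t|\le 3|p|/T+|q|\le8M$ and $|\xi|\le18M$.

\smallskip
\emph{Step 2: the remaining terms are bounded.} Let $\xi\in Q$.
Integrating \eqref{sde} gives
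$$V_t-J_t=v+Y_t-\gamma(X_t-x)-\int_0^t\nabla U(X_s)\,\dd s .$$
As long as $t\le T$ and $X$ has stayed in $B(x,\rho)$, the right side has
norm at most $M$. Then $|V_t|\le9M$, and so $|X_t-x|\le9MT<\rho$. Hence the
solution exists on $[0,T]$, the position never leaves $B(x,\rho)$, and
$|V_t-J_t|\le M$ throughout. Consequently,
$$\Phi(\xi):=(X_T-x,V_T)=\Lambda\xi+\Psi(\xi),\qquad
\Psi(\xi)\in B(0,MT)\times B(0,M).$$
On $B(x,\rho)$ the force $\nabla U$ is Lipschitz with constant
$\sup_{O_\rho}\|\nabla^2U\|$, and each $J_t$ is a $2$-Lipschitz function of
$\xi$. By Gronwall's inequality, $\Phi$ is $\ell$-Lipschitz on $Q$, with
$\ell$ independent of $(x,v)$ and of the frozen data.

\smallskip
\emph{Step 3: volume comparison.} Let $w\in B(0,MT)\times B(0,M)$. The
continuous map $\xi\mapsto\Lambda^{-1}(w-\Psi(\xi))$ sends $Q$ into $Q$.
It has a fixed point, and at that point $\Phi(\xi)=w$. Since $r=MT$ and
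$R\le M$, it follows that $\Phi$ maps the set
$Q_A=\{\xi\in Q:(X_T,V_T)\in A\}$ onto $A-(x,0)$. Thus
$\Leb(A)\le\ell^{2n}\Leb(Q_A)$. Integrating first over $\xi$ and then over
the frozen data, we obtain
\[
P_T((x,v),A)\ge\Pp(\Gamma)\,\Big(\min_{|\xi|\le18M}\varphi(\xi)\Big)\,
\ell^{-2n}\Leb(A).\qedhere
\]
\end{proof}

\begin{proposition}\label{doeblin}
For every compact $\mathcal C\subset\K$ there are $t_0,\delta>0$ and a
probability measure $\pi$ such that $P_{t_0}(\zeta,\cdot)\ge\delta\pi$ for
all $\zeta\in\mathcal C$.
\end{proposition}

\begin{proof}
Fix a point of $\D$. As $\D$ is path-connected, the components of
$\{U<k\}$ containing this point increase to $\D$ as $k\to\infty$. So
$\mathcal C\subset O\times B(0,R)$ for some $R>0$ and some connected open
set $O$ with compact closure in $\D$. Take $T,r,\eta$ from Lemma
\ref{local}. Write $O$ as a union of non-empty open sets $O_1,\dots,O_m$
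of diameter at most $r/2$, and put $E_j=O_j\times B(0,R)$. Whenever
$O_j\cap O_k\ne\emptyset$, the lemma gives
$$P_T(\zeta,\cdot)\ge\eta\Leb(\,\cdot\cap E_k),\qquad\zeta\in E_j.$$
Since $O$ is connected, every $O_j$ is joined to $O_1$ by a chain of
exactly $m$ such steps, with repetitions allowed. By the Markov property,
the claim holds with $t_0=mT$, $\delta=(\eta\min_j\Leb(E_j))^m$ and $\pi$
the uniform law on $E_1$.
\end{proof}

\section{Proof of Theorem \ref{main} and General Result}\label{sec4}

We use Harris' theorem in the following form
\cite[Theorem 1.2 and Section 3]{HMa}.

\begin{theorem}\label{harris}
Let $P$ be a Markov kernel, and let $\V\ge1$ be a finite measurable
function with $P\V\le\kappa\V+K$ for some $\kappa\in(0,1)$ and $K\ge0$.
Suppose there are $R_0>2K/(1-\kappa)$, $\delta>0$ and a probability
measure $\pi$ such that $P(\zeta,\cdot)\ge\delta\pi$ whenever
$\V(\zeta)\le R_0$. Then $P$ has a unique invariant probability measure
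$\mu$, it satisfies $\mu(\V)<\infty$, and there are $C>0$ and
$\varrho\in(0,1)$ such that
$\|P^k(\zeta,\cdot)-\mu\|_\V\le C\varrho^k\V(\zeta)$ for all $\zeta$ and
all $k\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assumption $({\bf A}_U)$ holds by Example \ref{ex}. The L\'evy measures
are constant multiples of $|z|^{-d-\alpha_i}\,\dd z$. So $({\bf A}_\nu)$
holds for every $\theta\in(0,\min_i\alpha_i)$, with $g$ a small multiple
of $(1+|z|)^{-d-2}$.

Let $\V,\lambda_0,b$ be as in Proposition \ref{lyap}, which also gives
well-posedness. Apply Proposition \ref{doeblin} to the compact set
$\{\V\le3b/\lambda_0\}$ to obtain $t_0$. By \eqref{drift}, the kernel
$P_{t_0}$ satisfies the hypotheses of Theorem \ref{harris} with
$\kappa=\e^{-\lambda_0t_0}$, $K=(1-\kappa)b/\lambda_0$ and
$R_0=3b/\lambda_0$. Let $\mu$ be its unique invariant probability measure.
For every $s\ge0$, the measure $\mu P_s$ is again $P_{t_0}$-invariant, so
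$\mu P_s=\mu$. Hence $\mu$ is the unique invariant probability measure of
the semigroup.

Finally, write $t=kt_0+s$ with $0\le s<t_0$. If $|f|\le\V$, then
$|P_sf|\le(1+b/\lambda_0)\V$ by \eqref{drift}, and therefore
$$|P_tf(\zeta)-\mu(f)|=|P_{t_0}^k(P_sf)(\zeta)-\mu(P_sf)|
\le C(1+b/\lambda_0)\,\varrho^k\,\V(\zeta).$$
The ratio $\V/\V_\theta$ is bounded above and below by positive constants.
This proves \eqref{conv} with $\lambda=t_0^{-1}\log(1/\varrho)$.
\end{proof}

After its first paragraph, this proof uses only $({\bf A}_U)$ and
$({\bf A}_\nu)$. We have therefore also proved the following.

\begin{theorem}\label{general}
Under $({\bf A}_U)$ and $({\bf A}_\nu)$, equation \eqref{sde} is globally
well posed in $\K$, it has a unique invariant probability measure $\mu$,
and \eqref{conv} holds with the exponent $\theta$ of $({\bf A}_\nu)$.
\end{theorem}

\begin{remark}
Theorem \ref{general} covers both classes of singular potentials in the
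general result \cite[Theorem 4.2]{BFW}.
\begin{itemize}
\item[(i)] In the first class, $\D$ is connected, $U$ has compact sublevel
sets, and
$$U\,(1+\|\nabla^2U\|)\le C_U\,(1+|\nabla U|^2).$$
By compactness, this persists with a new $C_U$ when a constant is added to
make $U\ge2$. Take $F=U\nabla U/(1+|\nabla U|^2)$, a version without
cut-off of the field used in \cite{BFW}, which in turn modifies that of
\cite{HM}. Direct computation gives $\ip F{\nabla U}\ge U-C_U$,
$|F|^2\le C_UU$, and the bound $1+3C_U$ for the operator norm of
$\nabla F$. So \eqref{field} holds.

\item[(ii)] The second class consists of potentials of the form
\eqref{pair}. For an interaction that blows up at the origin, the
assumptions $({\bf H}_V)$ and $({\bf H}_K)$ of \cite{BFW} give
\eqref{conf} and \eqref{inter} once a constant is added to $U_c$. The
three-particle inequality in $({\bf H}_K)$ is not needed.

\item[(iii)] The noise need not be stable. For instance, $({\bf A}_\nu)$
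holds for symmetric exponentially tempered stable processes, and for
compound Poisson processes with standard Gaussian jumps.
\end{itemize}
\end{remark}

\end{document}
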